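\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\ii}{\mathbf i}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[Oscillation of local dimensions for affine IFS]{Oscillation of local dimensions of invariant measures for affine iterated function systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Iterated function systems, self-affine measures, exact dimensionality, jump inequalities, variational inequalities}
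\thanks{2020 {\it Mathematics Subject Classification}: 28A80, 37C45, 37A30}

\begin{abstract}
Let $\mu$ be the image of a shift-invariant measure under the coding map of a finite contracting affine iterated function system on $\R^d$. By a theorem of Feng, the ratio $\log\mu(B(x,r))/\log r$ converges for $\mu$-a.e.~$x$. We make this convergence quantitative. The ratio, truncated at $d$, has finite $q$-variation for every $q>2$, and the probability that it makes $N$ jumps of size $\eps$ is at most $C\exp(-c\eps^2N/\log^5(1/\eps))$. The bounds are uniform over all invariant measures and all translations in a bounded set, and need no separation, invertibility, irreducibility or mixing. The range $q>2$ is optimal, and so is the jump estimate apart from the logarithm. A version for average contracting systems contains Feng's theorem on exact dimensionality.
\end{abstract}
\maketitle

\section{Introduction}\label{S-1}

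\subsection{Motivation and the main result}
Let $\mathcal S=\{S_j(y)=M_jy+a_j\}_{j\in\Lambda}$ be an affine iterated function system (IFS) on $\R^d$. The alphabet $\Lambda$ is finite, and the matrices $M_j$ may be singular. Let $\sigma$ be the left shift on $\Sigma=\Lambda^{\Z}$ and let $m$ be a $\sigma$-invariant Borel probability measure. One calls $\mathcal S$ {\it average contracting} with respect to $m$ if $\lim_n\frac1n\log\|M_{x_0}\cdots M_{x_{n-1}}\|<0$ for $m$-a.e.~$x$. In that case the coding map
$$
\pi x=\lim_{n\to\infty}S_{x_0}\circ\cdots\circ S_{x_n}(0)
$$
is defined almost everywhere and satisfies $\pi x=S_{x_0}(\pi\sigma x)$; see \cite[Proposition 3.1]{Feng}. We write $\mu=\pi_*m$. Our starting point is the following theorem.

\begin{thm}[Feng \cite{Feng}]\label{thm-F}
If $\mathcal S$ is average contracting with respect to $m$, then $\log\mu(B(\pi x,r))/\log r$ converges as $r\to0$ for $m$-a.e.~$x$. If $m$ is ergodic, the limit is constant and is given by a Ledrappier--Young formula.
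\end{thm}

We ask for a quantitative form of this statement that is valid for all invariant measures. It cannot be a rate of convergence: in the examples of Section~\ref{S-7} the ratio still oscillates at scales as small as one wishes. What can be bounded is the amount of oscillation.

Let $f$ be a real function on a subset of $\R$, and consider points $t_1<t_1'\le t_2<t_2'\le\cdots\le t_N<t_N'$ of its domain. The {\it jump count} $N_\eps(f)$ is the supremum of those $N$ for which the points can be chosen with $|f(t_i')-f(t_i)|>\eps$ for all $i$. The {\it $q$-variation} is
$$
V_q(f)=\sup\Big(\sum_i|f(t_i')-f(t_i)|^q\Big)^{1/q},
$$
where the supremum is over all choices of points. We apply these notions to
$$
D_x(t)=\min\Big\{d,\ -\frac1t\log\mu\big(B(\pi x,e^{-t})\big)\Big\},\qquad t\ge1.
$$
The truncation does not affect convergence, because upper local dimensions in $\R^d$ are at most $d$ almost everywhere. So the first assertion of Theorem~\ref{thm-F} says exactly that $N_\eps(D_x)<\infty$ a.e.\ for each $\eps>0$. Our main result is the following.

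\begin{thm}\label{thm-main}
For every $K\ge2$ there are $C,c>0$ with the following property. Suppose that $d,|\Lambda|\le K$, and that $\|M_j\|\le e^{-1/K}$ and $|a_j|\le K$ for all $j$. Let $m$ be any $\sigma$-invariant probability measure.
\begin{itemize}
\item[(i)] For all $0<\eps\le1/2$ and $N\ge1$,
\begin{equation}\label{e-main}
m\{x:\ N_\eps(D_x)\ge N\}\le C\exp\Big(-\frac{c\,\eps^2N}{\log^5(1/\eps)}\Big).
\end{equation}
\item[(ii)] For every $q>2$ there is $c_q>0$, depending only on $q$ and $K$, such that
$$
\int\exp\big(c_qV_q(D_x)^q\big)\,dm(x)\le2.
$$
\end{itemize}
\end{thm}

Every contracting affine IFS satisfies the hypothesis for some $K$. The constants do not depend on the overlaps, on the gaps between Lyapunov exponents, or on the angles between Oseledets subspaces.

The next result shows that the exponential decay in $N$, the power $\eps^2$ and the range $q>2$ are all best possible, even for one separated system on the line. We do not know whether the logarithm in \eqref{e-main} can be removed.

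\begin{thm}\label{thm-sharp}
Let $S_j(y)=(y+3j)/7$ for $y\in\R$ and $j\in\{0,1,2\}$.
\begin{itemize}
\item[(i)] For all $0<\eps\le1/12$ and $N\ge1$ there is an ergodic $m$ with $m\{N_\eps(D_x)\ge N\}\ge\frac12e^{-400\eps^2N}$.
\item[(ii)] For every $A>0$ there is an ergodic $m$ with $m\{V_2(D_x)>A\}\ge\frac12$.
\end{itemize}
\end{thm}

Let us place these results in context. Theorem~\ref{thm-F} builds on Ledrappier and Young \cite{LY}, and extends results of Feng and Hu \cite{FH} and of B\'ar\'any and K\"aenm\"aki \cite{BK}. Exact dimensionality has since been proved for Furstenberg measures by Rapaport \cite{Ra} and by Ledrappier and Lessa \cite{LL}. For stationary measures of random diffeomorphisms it has been proved, under various hypotheses, by Mukherjee \cite{Mu}, Brown and Rodriguez Hertz \cite{BRH}, and Brown and Lee \cite{BL}. These theorems enlarge the class of systems, and they assert the existence of the limit. Exponential estimates at a single scale follow from information on the $L^q$-spectrum near $q=1$, which is available for self-similar measures; see Shmerkin and Solomyak \cite{SS} and Barral and Feng \cite{BF}. Those estimates rely on independence or on strong mixing of the digits.

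Oscillation estimates that hold for all stationary processes go back to Bishop \cite{Bi}. For ergodic averages, Kalikow and Weiss \cite{KW} proved exponential bounds on the number of upcrossings. Variational inequalities for $q>2$ are due to L\'epingle \cite{Le} for martingales, and to Bourgain \cite{Bo} and Jones, Kaufman, Rosenblatt and Wierdl \cite{JKRW} for ergodic averages. The closest earlier work known to us is that of Hochman \cite{Ho}, who proved exponential upcrossing bounds in the Shannon--McMillan--Breiman theorem and in Kingman's theorem. For similarities with a common ratio and strong separation, $D_x$ is essentially the Shannon--McMillan--Breiman average. In that case exponential decay in $N$ for fixed $\eps$ is therefore due to him. We know of no earlier oscillation bound for general overlapping or non-conformal systems.

\subsection{Average contracting systems}
When the contraction holds only on average, it may set in arbitrarily late. To record when it does, let $\Omega_K(\delta,T)$ be the set of $x\in\Sigma$ such that
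$$
\|M_{x_0}\cdots M_{x_{n-1}}\|\le e^{-n/K}\quad\text{and}\quad\max_{|j|\le n}|\pi\sigma^jx|\le e^{\delta n}\qquad\text{for all integers }n\ge T.
$$
Theorem~\ref{thm-main} will be deduced from the following statement.

\begin{thm}\label{thm-avg}
For every $K\ge2$ there are $C,c>0$ with the following property. Let $\mathcal S$ be average contracting with respect to an invariant measure $m$, and suppose that $d$, $|\Lambda|$ and all $\|M_j\|$ are at most $K$. Then for $0<\eps\le1/2$ and $N\ge1$,
$$
m\big\{x\in\Omega_K(c\eps^3,e^{c\eps N}):\ N_\eps(D_x)\ge N\big\}\le C\exp\Big(-\frac{c\,\eps^2N}{\log^5(1/\eps)}\Big).
$$
\end{thm}

An ergodic measure $m$ is called {\it sub-multiplicative} if $m([uv])\le C_m\,m([u])m([v])$ for some constant $C_m$ and all finite words $u,v$. Bernoulli and Gibbs measures are examples.

\begin{cor}\label{cor-avg}
Let $\mathcal S$ be average contracting with respect to $m$.
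\begin{itemize}
\item[(i)] The local dimension of $\mu$ exists almost everywhere, and it is constant if $m$ is ergodic.
\item[(ii)] If $m$ is sub-multiplicative, both conclusions of Theorem~\ref{thm-main} hold, with constants that may also depend on $\mathcal S$ and $m$.
\end{itemize}
\end{cor}

Part (i) belongs to Theorem~\ref{thm-F}. We state it to show that Theorem~\ref{thm-avg} contains it. Our proofs use neither Theorem~\ref{thm-F} nor Oseledets' theorem.

As in \cite{LY,Feng}, we divide the digits of $x$ into phases, according to the number of directions in which a cylinder is still wider than the ball. Oseledets subspaces and conditional measures are limit objects, so we replace them by quantities defined at a finite scale. The conditional information in each phase is almost monotone in the scale as long as the corresponding gap between singular values stays open. A gap of size $\gamma$ closes, or fails to be stable, about $1/\gamma$ times, while its phase has weight $O(\gamma)$. This balance gives the optimal exponent. The passage to dyadic martingales follows the approach of \cite{JKRW}.

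\subsection{Organization of the paper}
Section~\ref{S-2} contains elementary facts on conditional information and dyadic intervals. Section~\ref{S-3} treats singular values. In Section~\ref{S-4} we construct conditional entropies at finite scales, and in Section~\ref{S-5} we prove a finite-scale Ledrappier--Young formula. Theorems~\ref{thm-main} and~\ref{thm-avg} and Corollary~\ref{cor-avg} are proved in Section~\ref{S-6}, and Theorem~\ref{thm-sharp} in Section~\ref{S-7}.

\section{Preliminaries}\label{S-2}
Until the end of the proof of Theorem~\ref{thm-avg}, we keep the assumptions of that theorem. The letters $C,c$ and the constants in $O(\cdot)$ depend only on $K$. An {\it interval} $J=[a,b)$ is a set of consecutive integers, and $|J|=b-a$. We put
$$
x_J=x_a\cdots x_{b-1},\qquad M_J=M_{x_a}\cdots M_{x_{b-1}},\qquad X_j=\pi\sigma^jx.
$$
The dependence on $x$ is usually suppressed. We also write $\|f\|_{BV}=\sup|f|+V_1(f)$.

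\subsection{Conditional information}
For $t\in\R$, divide $\R^d$ into a grid of half-open cubes of side $e^{-\lfloor t\rfloor}$, and let $Q_t(w)$ be the cube containing $w$. For integers $y\le a\le b$ and $J=[a,b)$ define
$$
\ii(y,t;J)=-\log m\big(x_J\ \big|\ x_{[y,a)},\,Q_t(X_y)\big).
$$
The conditional probability is evaluated at the values that these discrete random variables take at $x$. For fixed $y$ and $t$, the quantity $\ii(y,t;J)$ is non-negative and additive in $J$. We write $\ii^\circ$ for the same quantity for the {\it trivial IFS}, in which all $M_j$ and $a_j$ are zero. Thus $\ii^\circ(y,t;J)=-\log m(x_J\mid x_{[y,a)})$.

The first lemma is a form of the standard fact that no other code is much shorter than the ideal one.

\begin{lem}\label{lem-code}
Let $y\le y'\le a\le b$ and $t,t'$ be integers, let $J=[a,b)$, and let $R,u>0$.
\begin{itemize}
\item[(i)] The event $\ii(y,t;J)>|J|\log K+u$ has measure at most $e^{-u}$.
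\item[(ii)] Let $E$ be the event that $|X_a|\le R$ and that, for all $v\in\R^d$,
\begin{equation}\label{e-dom}
|v|\le2R\ \text{ and }\ |M_{[y,a)}v|\le\sqrt d\,e^{-t}\quad\Longrightarrow\quad|M_{[y',a)}v|\le e^{-t'}.
\end{equation}
Then $E\cap\{\ii(y,t;J)>\ii(y',t';J)+u\}$ has measure at most $2^de^{-u}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $A$ be an atom of the partition generated by $x_{[y,a)}$ and $Q_t(X_y)$. For any probability vector $\nu$ on $\Lambda^J$, the words $w$ with $m(x_J=w\mid A)<e^{-u}\nu(w)$ have total conditional probability at most $e^{-u}$. Taking $\nu$ uniform proves (i).

For two points of $A\cap E$, the difference $v$ of the values of $X_a$ satisfies the premise of \eqref{e-dom}. So the values of $X_{y'}$ differ by at most $e^{-t'}$, and $Q_{t'}(X_{y'})$ takes at most $2^d$ values $Q'$ on $A\cap E$. For each of them take $\nu(w)=m(x_J=w\mid x_{[y',a)},Q')$. This proves (ii).
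\end{proof}

\begin{lem}\label{lem-ball}
Let $n\ge1$ and $t=n/(2K)$. Outside a set of measure $Ce^{-\sqrt n}$, every $x$ with $\|M_{[0,n)}\|\,|X_n|\le e^{-t}$ satisfies
$$
-\log\mu\big(B(X_0,e^{-t})\big)=\ii^\circ(0,t;[0,n))-\ii(0,t;[0,n))+O(\sqrt n).
$$
\end{lem}

\begin{proof}
Put $Q=Q_t(X_0)$, and let $U$ be the cylinder determined by $x_{[0,n)}$. The difference on the right is
$$
-\log\mu(Q)+\log\big(m(U\cap\pi^{-1}Q)/m(U)\big).
$$
Under our hypothesis, at most $3^d$ cubes $Q$ can occur with a given $U$. So the last term is at least $-\sqrt n$ outside a set of measure $3^de^{-\sqrt n}$.

The ball lies in the concentric triple $3Q$, and the cubes with $\mu(Q)<e^{-\sqrt n}\mu(3Q)$ have total mass at most $3^de^{-\sqrt n}$. Finally, cut each $Q$ into $O(1)$ cubes $Q'$ of diameter at most $e^{-t}$. The ball contains the cube $Q'$ of $X_0$, and the cubes with $\mu(Q')<e^{-\sqrt n}\mu(Q)$ have total mass $O(e^{-\sqrt n})$.
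\end{proof}

\subsection{Dyadic intervals}
We use two dyadic systems, as in the usual one-third trick. The intervals of {\it level} $k\ge0$ in $\cD^0$ are $[i2^k,(i+1)2^k)$, $i\in\Z$. Those in $\cD^1$ are their translates by $\sum_{0\le2j<k}4^j$. Each system is nested, and for $k\ge1$ the endpoints of level $k$ in different systems are at least $2^{k-2}$ apart. Hence for each dyadic interval $I$ we can fix an interval $I^*\in\cD^0\cup\cD^1$ with
$$
|I^*|=16|I|,\qquad I^*\supset3I,
$$
where $3I$ is the concentric triple of $I$.

Consider functions on one of the two systems, possibly restricted to a range of levels. Let $\E_I^iY$ be the average of $Y$ over the $2^i$ descendants of $I$ that lie $i$ levels below it. A function $u\ge0$ is {\it $A$-Carleson} if
$$
\sum_{I\subset I_0}u(I)|I|\le A|I_0|\qquad\text{for every }I_0.
$$
In that case $u\le A$, and $I\mapsto\E_I^iu$ is $A$-Carleson as well. If $u$ is $A$-Carleson on both systems, then $I\mapsto u(I^*)$ is $CA$-Carleson.

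For $A\ge1$, we call a function $Y$ with $|Y|\le C$ {\it $A$-tame} if the positive part or the negative part of $I\mapsto\E_I^1Y-Y(I)$ is $A$-Carleson. The following facts are standard in martingale theory; (i) is the John--Nirenberg inequality.

\begin{lem}\label{lem-dy}
Let $u$ be $A$-Carleson and let $Y$ be $A$-tame.
\begin{itemize}
\item[(i)] The proportion of $z\in I_0$ with $\sum_{z\in I\subset I_0}u(I)\ge w$ is at most $Ce^{-cw/A}$.
\item[(ii)] For $h\ge1$, the function $|\E_I^hY-Y(I)|+\E_I^h|Y-Y(I)|^2$ is $Ch^2A$-Carleson.
\item[(iii)] For $\delta>0$ there is a family of intervals whose indicator is $CA\delta^{-2}$-Carleson, with the following property. Whenever $I'\subset I$ and $|Y(I')-Y(I)|>\delta$, some member $I''$ satisfies $I'\subset I''\subsetneq I$. Consequently, the proportion of $z\in I_0$ for which $Y$ makes $N$ jumps larger than $\delta$ along the intervals $z\in I\subset I_0$ is at most $Ce^{-c\delta^2N/A}$.
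\end{itemize}
\end{lem}

\begin{proof}
We may assume that there are finitely many levels. Choose $z\in I_0$ uniformly, and descend through the intervals containing it.

(i) Stop when the sum of $u$ exceeds $2A$, and start again at the next level. Each stage adds at most $3A$. By Markov's inequality, each stage is completed with conditional probability at most $1/2$.

(ii) Put $\partial(I)=\E_I^1Y-Y(I)$. The sum $\sum_{I\subset I_0}\partial(I)|I|$ telescopes to $O(|I_0|)$, so $|\partial|$ is $CA$-Carleson. By a second telescoping, so is
$$
v(I):=\E_I^1|Y-Y(I)|^2=\E_I^1Y^2-Y(I)^2-2Y(I)\partial(I).
$$
For general $h$, write an increment as a sum of $h$ single steps and use the Cauchy--Schwarz inequality.

(iii) Starting from the top level, select an interval whenever $Y$ differs by more than $\delta/2$ from its value $y_0$ at the last selected interval (initially, at the top). This family has the stated property. In one step, $(Y-y_0)^2$ grows in conditional mean by at most $v+C|\partial|$. At each selection it is reset to zero and loses at least $\delta^2/4$. This gives the Carleson bound, and the last assertion follows from (i).
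\end{proof}

By (ii), sums and differences of two $A$-tame functions are $CA$-tame.

\section{Singular values at finite scales}\label{S-3}
From now on $\eps$ is a power of $2$ that is sufficiently small in terms of $K$, and
$$
\eta=\eps^3=2^{-h}.
$$
In Sections~\ref{S-3}--\ref{S-5} we also fix a {\it slope} $s\in[1/K,1/\eps]$. All constants are independent of $s$.

Let $\alpha_1\ge\cdots\ge\alpha_d$ denote singular values. For an interval $J$ set
$$
\ell_i(J)=\min\{-s^{-1}\log\alpha_i(M_J),\,2|J|\}\qquad(1\le i\le d),
$$
and put $\ell_0(J)=-K^2|J|$ and $\ell_{d+1}(J)=2|J|$. Then $\ell_0\le\ell_1\le\cdots\le\ell_{d+1}$. For $0\le p\le d$ let
$$
L_p(J)=\sum_{i=1}^p\ell_i(J)=\min_{0\le q\le p}\Big(-s^{-1}\log\|\wedge^qM_J\|+2(p-q)|J|\Big).
$$
Being a minimum of superadditive functions, $L_p$ is superadditive under concatenation of intervals.

The next lemma plays the role of the avalanche principle of Goldstein and Schlag \cite{GS}.

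\begin{lem}\label{lem-lin}
Let $J_1=[y,y')$, $J_2=[y',a)$, $J=[y,a)$ and $0\le p\le d$. Put $\Delta=L_p(J)-L_p(J_1)-L_p(J_2)$. Then for all $v\in\R^d$,
$$
|M_{J_2}v|\le2^de^{s\Delta}\big(e^{-s\ell_{p+1}(J_2)}|v|+e^{s\ell_p(J_1)}|M_Jv|\big).
$$
\end{lem}

\begin{proof}
For a matrix $A$ let $P(A)=\det(1+A^TA)^{1/2}$, where $1$ is the identity. For matrices $A,B$ put $G_1=1+B^TB$ and $G_2=1+(AB)^TAB$. Since $BG_1^{-1}B^T\le1$,
$$
\det(G_2+B^TB)=\det G_1\cdot\det(1+ABG_1^{-1}B^TA^T)\le P(A)^2P(B)^2.
$$
The left side is at least $\det G_2\cdot\|BG_2^{-1/2}\|^2$. Therefore
\begin{equation}\label{e-det}
|Bv|\le\frac{P(A)P(B)}{P(AB)}\,(|v|+|ABv|).
\end{equation}

Take $A=e^{s\ell_p(J_1)}M_{J_1}$ and $B=e^{s\ell_{p+1}(J_2)}M_{J_2}$. The number $P(\cdot)$ lies between $\prod_i\max\{1,\alpha_i(\cdot)\}$ and $2^{d/2}$ times this product. Moreover, for every interval $J'$ and every $\tau\le2|J'|$,
$$
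\sum_i\log^+\alpha_i(e^{s\tau}M_{J'})=s\sum_{i=1}^d(\tau-\ell_i(J'))^+.
$$
It follows that
\begin{align*}
\log P(A)&\le s\big(p\ell_p(J_1)-L_p(J_1)\big)+\tfrac d2\log2,\\
\log P(B)&\le s\big(p\ell_{p+1}(J_2)-L_p(J_2)\big)+\tfrac d2\log2,\\
\log P(AB)&\ge s\big(p\ell_p(J_1)+p\ell_{p+1}(J_2)-L_p(J)\big).
\end{align*}
So the quotient in \eqref{e-det} is at most $2^de^{s\Delta}$, which proves the lemma.
\end{proof}

For a dyadic interval $I$ put $\lambda_p(I)=\ell_p(I)/|I|$, and define the {\it gaps}
$$
g_p=\lambda_{p+1}-\lambda_p\in[0,K^2+2],\qquad0\le p\le d.
$$
Let $\vartheta(y)=y^2/(1+|y|)$, which is even and convex. If $I$ has level at least $h$, set
\begin{gather*}
\Gamma(I)=\sum_{p=1}^d\sum_{i=1}^p\big(\lambda_i(I)-\E_I^h\lambda_i\big),\qquad
\Xi(I)=\sum_{p=1}^d\E_I^h|\lambda_p-\lambda_p(I)|^2,\\
\rho_p(I)=\E_I^h\,\vartheta\Big(\frac{g_p}{g_p(I)}-1\Big)\qquad\text{when }g_p(I)>0.
\end{gather*}
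By superadditivity, each inner sum in $\Gamma$ is non-negative.

\begin{lem}\label{lem-car}
The functions $\lambda_p$ and $g_p$ are $C$-tame, $\Gamma$ is $Ch$-Carleson, and $\Xi$ is $Ch^2$-Carleson. For every $\gamma>0$, the function $\rho_p\mathbf 1_{\{g_p\ge\gamma\}}$ is $(Ch/\gamma)$-Carleson.
\end{lem}

\begin{proof}
By superadditivity, $\lambda_1+\cdots+\lambda_p$ is $1$-tame. This gives the assertions on $\lambda_p$, $g_p$ and $\Xi$, by Lemma~\ref{lem-dy}(ii). For any bounded $\psi$, telescoping shows that
\begin{equation}\label{e-tel}
\sum_{I\subset I_0}\big(\psi(I)-\E_I^h\psi\big)|I|\le h(\sup\psi-\inf\psi)|I_0|.
\end{equation}
This gives the assertion on $\Gamma$.

Put $\psi=\log(g_p+\gamma)$ and $y=(g_p-g_p(I))/(g_p(I)+\gamma)>-1$. Since $y-\log(1+y)\ge\vartheta(y)/2$ and $|\E_I^hg_p-g_p(I)|\le4\Gamma(I)$,
$$
0\le\tfrac12\E_I^h\vartheta(y)\le4\Gamma(I)/\gamma+\psi(I)-\E_I^h\psi.
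$$
The oscillation of $\psi$ is at most $C/\gamma$, so $\E_I^h\vartheta(y)$ is $(Ch/\gamma)$-Carleson by \eqref{e-tel}. If $g_p(I)\ge\gamma$, then $|g_p/g_p(I)-1|\le2|y|$, and hence $\rho_p(I)\le4\E_I^h\vartheta(y)$.
\end{proof}

The descendants of $I$ of length $\eta|I|$ are called its {\it fine intervals}. For $j\in I$ let $I(j)$ be the fine interval containing $j$. For intervals $J\subset I$ define the additive functions
$$
\bar\ell_p(J)=\sum_{j\in J}\lambda_p(I(j)),\qquad\bar g_p(J)=\bar\ell_{p+1}(J)-\bar\ell_p(J)\ge0.
$$
Superadditivity gives $L_p(J)\ge\sum_{i=1}^p\bar\ell_i(J)-C\eta|I|$. Applying this also to the two components of $I\setminus J$, and comparing with $L_p(I)$, gives the opposite inequality with error $C(\Gamma(I)+\eta)|I|$. Thus
\begin{equation}\label{e-add}
|\ell_p(J)-\bar\ell_p(J)|\le C(\Gamma(I)+\eta)|I|\qquad(J\subset I,\ 0\le p\le d+1).
\end{equation}

Suppose that $g_p(I)>0$. We call $J\subset I$ {\it balanced} (for $p$) if
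$$
\tfrac12g_p(I)|J|\le\bar g_p(J)\le\tfrac32g_p(I)|J|.
$$
If $J$ is not balanced, Jensen's inequality gives
\begin{equation}\label{e-jen}
\frac16=\vartheta\Big(\frac12\Big)<\frac1{|J|}\sum_{j\in J}\vartheta\Big(\frac{g_p(I(j))}{g_p(I)}-1\Big)\le\rho_p(I)\frac{|I|}{|J|}.
\end{equation}

\section{Conditional entropies at finite scales}\label{S-4}
Fix integers $k_1>k_0\ge20h$, and put $H=1+\log K$.

\begin{de}
A dyadic interval $I$ of level at least $k_0$ is {\it faulty} for $x$ if one of the following holds.
\begin{itemize}
\item[(a)] $|X_j|>e^{\eta|I|}$ for some $j\in I$.
\item[(b)] For some integers $y\le y'\le a<b$ with $[y,b)\subset I$ and some integers $|t|,|t'|\le|I|^2$, the point $x$ lies in one of the two exceptional events of Lemma~\ref{lem-code}, with $R=e^{\eta|I|}$ and $u=|I|^{1/4}$.
\end{itemize}
An integer $z$ is {\it safe} if it lies in no faulty interval.
\end{de}

For a given $I$, case (b) has probability at most $C|I|^8\exp(-|I|^{1/4})$. Hence for each $z\in\Z$,
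\begin{equation}\label{e-safe}
m\{x:\ \text{(b) holds for some dyadic }I\ni z\}\le Ce^{-k_0}.
\end{equation}
The rest of this section and Section~\ref{S-5} are deterministic: $x$ is fixed.

\begin{lem}\label{lem-comp}
There is a constant $C_1$ with the following property. Suppose that $I$ is not faulty. Let $y\le y'\le a<b$ with $[y,b)\subset I$, let $|\tau|,|\tau'|\le K^2|I|$, and let $0\le p\le d$. Put
$$
w=\tau-\bar\ell_p([y,a)),\qquad w'=\tau'-\bar\ell_p([y',a)).
$$
If $w'+C_1(\Gamma(I)+\eta)|I|\le\min\{w,\,\bar g_p([y',a))\}$, then
$$
\ii(y,s\tau;[a,b))\le\ii(y',s\tau';[a,b))+|I|^{1/4}.
$$
\end{lem}

\begin{proof}
We use the notation of Lemma~\ref{lem-lin}. By \eqref{e-add} we have $\Delta\le C(\Gamma(I)+\eta)|I|$. For large $C_1$, the hypothesis and \eqref{e-add} therefore give
$$
\tau'+\Delta+\tfrac12C_1\eta|I|\le\min\{\tau-\ell_p(J_1),\,\ell_{p+1}(J_2)\}.
$$
Recall that $s\ge1/K$ and $\eta|I|\ge1$. So for large $C_1$, Lemma~\ref{lem-lin} yields \eqref{e-dom} with $R=e^{\eta|I|}$, $t=\lfloor s\tau\rfloor$ and $t'=\lfloor s\tau'\rfloor$. The conclusion follows because $I$ is not faulty.
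\end{proof}

A {\it $k$-block} is an interval of $\cD^0$ of level $\lfloor k/2\rfloor$. For a $k$-block $[a,b)$ and $0\le p\le d$ put
\begin{equation}\label{e-can}
y=a-2^k,\qquad\tau=\tfrac12\big(\ell_p([y,a))+\ell_{p+1}([y,a))\big),
\end{equation}
and define
$$
f_k^p(j)=\min\Big\{H,\ \frac{\ii(y,s\tau;[a,b))}{b-a}\Big\}\qquad\text{for }j\in[a,b).
$$
So we observe the orbit $2^k$ steps earlier, with a precision in the middle of the $p$-th gap. The truncation at $H$ has no effect if $[y,b)$ lies in a non-faulty interval $I$ with $|I|^{1/4}\le b-a$. We write $\langle f\rangle_J$ for the average of $f$ over $J$. For a dyadic interval $I$ of level $k$ let
$$
G_p(I)=\langle f_k^p\rangle_I.
$$

Fix $p$, and let $\gamma$ be a power of $2$ in $[\eps,K^2+2]$. There are $O(h)$ such pairs $(p,\gamma)$. In each system we define the {\it active} intervals by descending from level $k_1$ to level $k_0$. An interval $I$ is active if both of the following hold:
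\begin{itemize}
\item $\tilde I^*$ is not faulty whenever $\tilde I$ is $I$ or an ancestor of $I$ of level at most $k_1$;
\item either $g_p(I)\ge\gamma$, or $g_p(I)\ge\gamma/2$ and $I$ has an active parent.
\end{itemize}
In particular, an interval of these levels that contains a safe point and has $g_p\ge\gamma$ is active. An interval $I$ of level $k$ is {\it monotone} if
$$
\sum_{j\in J}f_k^p(j)\le\sum_{j\in J}f_{k-1}^p(j)+6H|I|^{3/4}\qquad\text{for all intervals }J\subset I.
$$
Let $\chi$ be the indicator of the active intervals, let $\beta$ be the indicator of the active intervals that are not monotone, and put $Y=\chi G_p$. All three depend on $(p,\gamma)$.

\begin{lem}\label{lem-act}
The functions $\E_I^1|\chi-\chi(I)|$ and $\beta$ are $(Ch/\gamma)$-Carleson, and $Y$ is $(Ch/\gamma)$-tame.
\end{lem}

\begin{proof}
The function $(1-g_p/\gamma)^+$ is a convex $(1/\gamma)$-Lipschitz function of $g_p$. By Jensen's inequality and Lemma~\ref{lem-car}, it is $(C/\gamma)$-tame. Along a descending chain, $\chi$ switches off because of a fault at most once. Every other switch from on to off, except possibly the first, is preceded by a passage of $g_p$ from $[\gamma,\infty)$ to $[0,\gamma/2)$. These passages are disjoint, and each is a jump of $(1-g_p/\gamma)^+$ larger than $1/2$. So the first assertion follows from Lemma~\ref{lem-dy}(iii).

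Let $I$ be active of level $k$, and take $\bar\ell_p,\bar g_p$ relative to $I^*$. Let $c$ be small, and suppose that $\Gamma(I^*)\le c\gamma$. Since $\bar g_p(I^*)\ge\bar g_p(I)$ and $\eta\le\eps^2\gamma$, estimate \eqref{e-add} gives $g_p(I^*)\ge\gamma/64$. Suppose also that $\rho_p(I^*)\le c$. We show that $I$ is then monotone. By Lemma~\ref{lem-car}, this proves the assertion on $\beta$.

Take a $k$-block in $I$, with parameters $(y,\tau)$ as in \eqref{e-can}. Take a $(k-1)$-block $[a,b)$ inside it, with parameters $(y',\tau')$. Blocks are shorter than $\eta|I|$. So by \eqref{e-add}, up to errors $O((\Gamma(I^*)+\eta)|I|)$, the numbers in Lemma~\ref{lem-comp} are
$$
w=\tfrac12\bar g_p([y,y'))+\tfrac12\bar g_p([y',a)),\qquad w'=\tfrac12\bar g_p([y',a)).
$$
Both $[y,y')$ and $[y',a)$ have length at least $|I|/2$. They are balanced by \eqref{e-jen}, so $\bar g_p\ge\gamma|I|/256$ on each. Hence Lemma~\ref{lem-comp} applies in $I^*$, with error $2|I|^{1/4}$. An interval $J\subset I$ consists of $k$-blocks and two pieces of length at most $|I|^{1/2}$, and it contains at most $2|I|^{1/2}$ of the $(k-1)$-blocks. Summing over them shows that $I$ is monotone.

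Finally,
$$
Y(I)-\E_I^1Y\le H\beta(I)+H\,\E_I^1|\chi-\chi(I)|+6H|I|^{-1/4},
$$
and the right side is $(Ch/\gamma)$-Carleson.
\end{proof}

We now collect the errors. For $I$ of level between $k_0+h$ and $k_1$, put $\zeta(I)=\eta^{-1}|I|^{-1/4}$ and
\begin{align*}
R_{p,\gamma}(I)={}&\zeta(I)+\sum_{i=0}^h\E_I^i\big(|\chi-\chi(I)|+\beta\big)\\
&+|\E_I^hY-Y(I)|+\E_I^h|Y-Y(I)|^2.
\end{align*}
Since $k_0\ge20h$, Lemmas~\ref{lem-dy}(ii) and~\ref{lem-act} show that $R_{p,\gamma}$ is $(Ch^3/\gamma)$-Carleson. When $g_p(I)\ge\eps$, let $\gamma_p=\gamma_p(I)$ be the power of $2$ with $\gamma_p\le g_p(I)<2\gamma_p$. Define
$$
\cE(I)=\Gamma(I)+\Xi(I)+\sum_{p:\,g_p(I)\ge\eps}\gamma_p\big(\rho_p(I)+R_{p,\gamma_p}(I)\big).
$$
The weight $\gamma_p$ cancels the factor $1/\gamma$ in the Carleson constants. Summing over the $O(h)$ pairs $(p,\gamma)$, we find that
\begin{equation}\label{e-E}
\cE\text{ is $Ch^4$-Carleson on both dyadic systems.}
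\end{equation}

Let $\varphi(\lambda)$ be the length of $\{u\in[1,2]:\lambda u\le1\}$. This is a decreasing $4$-Lipschitz function on $\R$. Our main term is
$$
Z(I)=\sum_{p=0}^d\big(\varphi(\lambda_p(I))-\varphi(\lambda_{p+1}(I))\big)G_p(I).
$$
Let $I_k(z)$ denote the interval of $\cD^0$ of level $k$ containing $z$.

\begin{lem}\label{lem-Z}
There is a constant $C_2$ with the following property. The proportion of $z\in[0,2^{k_1})$ that are safe, and for which $(Z(I_k(z)))_{k_0\le k\le k_1}$ makes $N$ jumps larger than $C_2\eps$, is at most $Ch\exp(-c\eps^2N/h^2)$.
\end{lem}

\begin{proof}
Let $I,I'$ contain a safe point. We have
$$
|Z(I)-Z(I')|\le C\max_p|\lambda_p(I)-\lambda_p(I')|+4\sum_pg_p(I)|G_p(I)-G_p(I')|.
$$
Suppose that the left side exceeds $C_2\eps$ and that no $\lambda_p$ changes by more than $\eps$. If $C_2$ is large, then $g_p(I)|G_p(I)-G_p(I')|>4H\eps$ for some $p$. In particular $g_p(I)>4\eps$, so $g_p(I')\ge g_p(I)/2$. Let $\gamma$ be the power of $2$ in $(g_p(I)/4,g_p(I)/2]$. Both intervals are active for $(p,\gamma)$, and $|Y(I)-Y(I')|>\eps/\gamma$.

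So $N$ jumps of $Z$ force at least $cN/h$ jumps of one of the following $O(h)$ kinds: jumps of some $\lambda_p$ larger than $\eps$, or jumps of some $Y$ larger than $\eps/\gamma$. Since $(\eps/\gamma)^2/(h/\gamma)\ge c\eps^2/h$, the result follows from Lemma~\ref{lem-dy}(iii).
\end{proof}

\section{A Ledrappier--Young formula at finite scales}\label{S-5}
For $z\in\Z$ and $n\ge1$ put
$$
W(z,n)=\frac1n\,\ii\big(z,sn;[z+n,z+2n)\big).
$$
We study this quantity on the grid
$$
\cG_k=\{2^{k-6}(1+i\eps):\ i=0,1,\ldots,1/\eps\}.
$$
Many jumps may occur within one dyadic range of $n$. We therefore need to control the total variation of the error, and not only its size.

\begin{pro}\label{pro-LY}
There is a constant $c_0>0$ with the following property. Let $z$ be safe, let $k_0+h\le k\le k_1-4$, and let $I=I_k(z)$. If $\cE(I^*)\le c_0\eps$, then
$$
W(z,n)=Z(I)+\Theta(n)+O(\eps)\qquad(n\in\cG_k)
$$
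for some function $\Theta$ on $\cG_k$ with $\|\Theta\|_{BV}\le C\cE(I^*)/\eps$.
\end{pro}

\begin{proof}
We measure positions from $z$, so that $z=0$. Put $T=2^k$; then $T/64\le n\le T/32$. When their argument is omitted, $\lambda_p,g_p,\gamma_p,\Gamma,\Xi,\rho_p,\zeta$ and $\cE$ are evaluated at $I^*$. Fine intervals, balanced intervals and $\bar\ell_p,\bar g_p$ also refer to $I^*$.

Call $p$ {\it relevant} if $g_p\ge\eps$. For relevant $p$ we use the pair $(p,\gamma_p)$, write $Y_p$ for its function $Y$, and put $R_p=R_{p,\gamma_p}(I^*)$. The interval $I^*$ is active for this pair, and by hypothesis
$$
\Gamma+\Xi\le c_0\eps,\qquad\rho_p+R_p\le c_0.
$$
Call a function on $\cG_k$ {\it negligible} if it is within $O(\eps)$ of a function of $BV$ norm $O(\cE/\eps)$. A function of $BV$ norm $O(\sqrt{\cE})$ is negligible, since either $\sqrt{\cE}\le\eps$ or $\sqrt{\cE}\le\cE/\eps$. Multiplication by $T/n$ preserves negligibility. We must show that $W(0,\cdot)-Z(I)$ is negligible.

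\medskip
{\sl Step 1. The phases.} For $0\le j\le T$ put $\xi_p(j)=\bar\ell_p([0,j))$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e-xi}
|\xi_p(j)-\xi_p(j')-\lambda_p(j-j')|\le C\sqrt{\Xi\,T|j-j'|}.
\end{equation}
We claim that for $u\ge\eps$ and $T/64\le n\le T/32$,
\begin{equation}\label{e-diam}
\#\{0\le j\le T:\ |\xi_p(j)-n|\le uT\}\le CuT.
\end{equation}
We may assume that $u\le1/256$ and that the set is non-empty. Then \eqref{e-xi} with $j'=0$ gives $\lambda_p\ge1/128$. By \eqref{e-xi} again, two points of the set are at distance $O((u+\Xi)T)$. This proves \eqref{e-diam}.

Since $\xi_0\le0$ and $\xi_{d+1}(j)=2j$, the sets
$$
P_p(n)=\{j\in[n,2n):\ \xi_p(j)\le n<\xi_{p+1}(j)\},\qquad0\le p\le d,
$$
partition $[n,2n)$. Note also that
\begin{equation}\label{e-width}
0\le\xi_{p+1}(j)-\xi_p(j)\le\bar g_p(I^*)\le16(g_p+\eps)T.
\end{equation}
Thus, for relevant $p$ and fixed $j$, the set $\{n:j\in P_p(n)\}$ is an interval of length $O(\gamma_pT)$.

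\medskip
{\sl Step 2. The information in a fine interval.} Fix a relevant $p$ and write $f_l=f_l^p$. Define $k'$ by $\gamma_p2^{k'}=\eps T/64$. Then $k+4-h\le k'\le k-6$. A $k'$-block $[a,b)\subset[0,T)$ is {\it exceptional} if $[a-2^{k'},a)$ is not balanced. Each integer lies in at most $2^{k'}/(b-a)$ of these windows. Summing the first inequality of \eqref{e-jen} over them, we see that the exceptional blocks have total length $O(\rho_pT)$.

A fine interval $J$ is {\it clean} if it and all its ancestors up to $I^*$ are active and monotone. For clean $J$ and $k+4-h\le l\le k+4$,
\begin{equation}\label{e-chain}
\langle f_{k+4}\rangle_J-C\zeta\le\langle f_l\rangle_J\le\langle f_{k+4-h}\rangle_J+C\zeta=Y_p(J)+C\zeta.
\end{equation}
For every fine interval $J$ let
$$
e_p(J)=|Y_p(J)-\langle f_{k+4}\rangle_J|+\zeta+\mathbf 1_{\{J\text{ is not clean}\}}+\varkappa(J),
$$
where $\varkappa(J)$ is the proportion of $J$ covered by exceptional blocks. The proportion of fine intervals that are not clean is at most $R_p$. The difference $Y_p(J)-\langle f_{k+4}\rangle_J$ is bounded, is at least $-C\zeta$ for clean $J$, and has mean $\E_{I^*}^hY_p-Y_p(I^*)$. Therefore
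\begin{equation}\label{e-mean}
\E_{I^*}^he_p\le C(R_p+\rho_p).
\end{equation}

Suppose that $J\subset[n,2n)$ is a fine interval with
\begin{equation}\label{e-in}
\xi_p(j)+\eps T\le n\le\xi_{p+1}(j)-\eps T\qquad\text{for all }j\in J.
\end{equation}
We claim that
\begin{equation}\label{e-fine}
\ii(0,sn;J)=|J|\big(Y_p(J)+O(e_p(J))\big).
\end{equation}
This is trivial if $J$ is not clean. For clean $J$ we apply Lemma~\ref{lem-comp} twice in $I^*$. The margin required there and the errors from \eqref{e-add} are $O((c_0\eps+\eta)T)$. We take $c_0$ and $\eps$ so small that their sum is at most $\eps T/1000$.

First let $[a,b)\subset J$ be a $k'$-block that is not exceptional. Take $(y,\tau)=(0,n)$, and let $(y',\tau')$ be the parameters of the block. Then $y'\ge0$, and
$$
w\ge\eps T,\qquad\eps T/128\le\bar g_p([y',a))\le3\eps T/64.
$$
Moreover $w'=\frac12\bar g_p([y',a))$ up to the error from \eqref{e-add}. So the lemma applies. On exceptional blocks and on the two end pieces of $J$ we use the bound of Lemma~\ref{lem-code}(i). Summing gives
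$$
\ii(0,sn;J)/|J|\le\langle f_{k'}\rangle_J+C\zeta+H\varkappa(J).
$$

Next let $[a,b)\subset J$ be a $k$-block, with parameters $(y,\tau)$, and take $(y',\tau')=(0,n)$. Then $y=a-T<0$, and both $[y,a)$ and $[0,a)$ are balanced by \eqref{e-jen}. By \eqref{e-in},
$$
w'+\eps T\le\bar g_p([0,a))\le\tfrac3{32}g_pT\le\tfrac12\bar g_p([y,a)).
$$
The last quantity equals $w$ up to the error from \eqref{e-add}. So the lemma applies again, and summing gives
$$
\langle f_k\rangle_J\le\ii(0,sn;J)/|J|+C\zeta.
$$
These two bounds and \eqref{e-chain} prove \eqref{e-fine}.

\medskip
{\sl Step 3. Summing over the fine intervals.} Let $J\subset[n,2n)$ be a fine interval on which $|\xi_q-n|>16\eps T$ for all $q$. Each $\xi_q$ varies by $O(\eta T)$ on $J$, so \eqref{e-in} holds for some $p$. This $p$ is relevant by \eqref{e-width}. By \eqref{e-diam}, all other fine intervals meeting $[n,2n)$ have total length $O(\eps T)$, and so they carry information $O(\eps T)$. Regard $Y_p$ and $e_p$ as functions of $j$ that are constant on fine intervals. Then \eqref{e-fine} gives
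\begin{equation}\label{e-sum}
W(0,n)=\frac1n\sum_{p\text{ relevant}}\ \sum_{j\in P_p(n)}\big(Y_p(j)+O(e_p(j))\big)+O(\eps).
\end{equation}
Each $j$ lies in $P_p(n)$ for $O(\gamma_p/\eps)$ values $n\in\cG_k$. By \eqref{e-mean}, the contribution of $e_p$ therefore has $\ell^1(\cG_k)$ norm $O(\gamma_p(R_p+\rho_p)/\eps)$. Hence it is negligible.

We next show that
$$
\Phi(n)=\frac1T\sum_{j\in P_p(n)}\big(Y_p(j)-Y_p(I^*)\big)
$$
is negligible. Cut the range of $n$ into consecutive pieces $U$ of length $\gamma_pT$, the last one possibly shorter. Put
$$
P_U=\bigcup_{n\in U}P_p(n),\qquad v_U=\frac1T\sum_{j\in P_U}|Y_p(j)-Y_p(I^*)|.
$$
By \eqref{e-diam} and \eqref{e-width}, we have $\#P_U\le C\gamma_pT$, and each $j$ lies in $O(1)$ of the sets $P_U$. The Cauchy--Schwarz inequality gives
$$
\sum_Uv_U^2\le C\gamma_pR_p\le C\cE.
$$
Since each set $\{n:j\in P_p(n)\}$ is an interval, $\|\Phi\mathbf 1_U\|_{BV}\le3v_U$. On the pieces with $v_U\le\eps$ we have $|\Phi|\le\eps$. For the other pieces, $\sum v_U\le\sum v_U^2/\eps\le C\cE/\eps$. So $\Phi$ is negligible. As $Y_p(I^*)=G_p(I^*)$, we conclude from \eqref{e-sum} that $W(0,n)$ differs by a negligible function from
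\begin{equation}\label{e-red}
\sum_{p\text{ relevant}}G_p(I^*)\,\frac{\#P_p(n)}n.
\end{equation}

\medskip
{\sl Step 4. The lengths of the phases.} We have $\#P_p=\nu_p-\nu_{p+1}$, where
$$
\nu_p(n)=\#\{j\in[n,2n):\ \xi_p(j)\le n\}.
$$
We show that $\nu_p(n)/n-\varphi(\lambda_p)$ is negligible for $0\le p\le d+1$. If $\lambda_p\le1/4$, both terms equal $1$ by \eqref{e-xi}.

Otherwise let $j(n)$ be the least $j\ge0$ with $\xi_p(j)>n$. By \eqref{e-xi}, $j(n)\le T$, and any $j>j(n)$ with $\xi_p(j)\le n$ satisfies $j-j(n)\le C\Xi T$. Hence
$$
\nu_p(n)/n=\psi(j(n)/n)+O(\eps),\qquad\text{where }\psi(u)=\min\{1,(u-1)^+\}.
$$
The function $\omega(j)=\xi_p(j)-\lambda_pj$ has $BV$ norm $O(\sqrt\Xi\,T)$ on $[0,T]$, and
$$
\lambda_pj(n)=n-\omega(j(n))+O(1).
$$
Since $j(n)$ is non-decreasing, $j(n)/n-1/\lambda_p$ is within $O(\eps)$ of a function of $BV$ norm $O(\sqrt\Xi)$. The claim follows, because $\psi$ is Lipschitz and $\psi(1/\lambda_p)=\varphi(\lambda_p)$.

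If $p$ is not relevant, then $\varphi(\lambda_p)-\varphi(\lambda_{p+1})\le4\eps$. Thus \eqref{e-red} differs from $Z(I^*)$ by a negligible function.

\medskip
{\sl Step 5. Passing from $I^*$ to $I$.} By \eqref{e-add} and the Cauchy--Schwarz inequality, $\lambda_p(I)-\lambda_p(I^*)=O(\sqrt\Xi+\eps)$. For relevant $p$ and every fine interval $J$, \eqref{e-chain} gives $\langle f_k^p\rangle_J=Y_p(J)+O(e_p(J))$. Averaging over the fine intervals in $I$ and using \eqref{e-mean},
$$
G_p(I)-G_p(I^*)=O\big(\sqrt{R_p+\rho_p}+\eta\big).
$$
The weight of $G_p(I^*)$ in $Z(I^*)$ is at most $8\gamma_p$. Hence $Z(I)-Z(I^*)=O(\sqrt{\cE}+\eps)$, which is negligible. This completes the proof.
\end{proof}

\section{Oscillation of local dimensions}\label{S-6}

\begin{proof}[Proof of Theorem~\ref{thm-avg}]
We keep $\eps,\eta,h$ as in Section~\ref{S-3}, and we count jumps larger than $C_3\eps$ for a large constant $C_3$. This suffices, since we may replace $\eps$ by a comparable number at the end. We may assume that $\eps^2N\ge h^5$, as otherwise the bound is trivial.

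The function $tD_x(t)$ is non-decreasing, and $0\le D_x\le d$. Hence
\begin{equation}\label{e-triv}
\|D_x\|_{BV}\le C\quad\text{on every range }[t,2t].
\end{equation}
Put $k_0=\lfloor c_1\eps N\rfloor$ with a small constant $c_1$. Then $k_0\ge20h$ when $\eps$ is small. By \eqref{e-triv}, at most $C(k_0+2h)/\eps\le N/2$ jumps start at some $t\le2^{k_0+2h}$.

It is therefore enough to prove the following, uniformly in $k_1$. Let $E$ be the set of $x\in\Omega_K(\eta,2^{k_0})$ for which $D_x$ makes at least $N/2$ jumps larger than $C_3\eps$ in $[2^{k_0+2h},2^{k_1-10}/K]$. Then
\begin{equation}\label{e-goal}
m(E)\le C\exp(-c\eps^2N/h^5).
\end{equation}

Choose $x$ according to $m$, and choose $z$ independently and uniformly in $[0,2^{k_1})$. Then $m(E)$ is the probability that $\sigma^zx\in E$. We discard the event in \eqref{e-safe}. For each $n\ge2^{k_0}$ and $t=n/(2K)$, we also discard the event that $\sigma^zx$ is exceptional in Lemma~\ref{lem-ball}, and the event that
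$$
\ii\big(z,t;[z,z+\lfloor\eps n\rfloor)\big)>\eps n\log K+\sqrt n.
$$
The total probability discarded is at most $Ce^{-k_0}$, which is admissible in \eqref{e-goal}. Consider a remaining pair $(x,z)$ with $\sigma^zx\in E$, and write $D=D_{\sigma^zx}$. By the definition of $\Omega_K(\eta,2^{k_0})$, the point $z$ is safe, and the hypothesis of Lemma~\ref{lem-ball} holds for $\sigma^zx$ and all $n\ge2^{k_0}$.

Let $k_0+2h\le k\le k_1-4$, $n\in\cG_k$ and $t=n/(2K)$. The interval $[\eps n,n)$ is the disjoint union of the intervals $[n_r,2n_r)$, where
$$
n_r=2^{-r}n\in\cG_{k-r},\qquad1\le r\le h/3.
$$
The slopes $s_r=t/n_r=2^r/(2K)$ lie in $[1/K,1/\eps]$. Let $W_r,Z_r,\cE_r$ be the objects of Sections~\ref{S-4} and~\ref{S-5} for the slope $s_r$. Let $W_r^\circ,Z_r^\circ,\cE_r^\circ$ be those for the trivial IFS, for which we also discard the event in \eqref{e-safe}. By Lemma~\ref{lem-ball},
$$
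D(t)=\min\Big\{d,\ 2K\sum_r2^{-r}\big(W_r^\circ-W_r\big)(z,n_r)\Big\}+O(\eps).
$$
Define
\begin{align*}
\mathbf Z_k&=\min\Big\{d,\ 2K\sum_r2^{-r}\big(Z_r^\circ-Z_r\big)(I_{k-r}(z))\Big\},\\
\mathbf e_k&=\sum_r\big(\cE_r^\circ+\cE_r\big)(I_{k-r}(z)^*).
\end{align*}
We claim that on the whole range $2^{k-6}\le2Kt\le2^{k-5}$,
\begin{equation}\label{e-dec}
D(t)=\mathbf Z_k+\Theta_k(t)+O(\eps),\qquad\text{with }\|\Theta_k\|_{BV}\le C\mathbf e_k/\eps.
\end{equation}
If $\mathbf e_k>c_0\eps$, this follows from \eqref{e-triv} with $\Theta_k=D-\mathbf Z_k$. Otherwise Proposition~\ref{pro-LY} gives \eqref{e-dec} at the points with $2Kt\in\cG_k$. Let $t_-<t_+$ be two consecutive such points. On $[t_-,t_+]$ the function $tD(t)/t_--\mathbf Z_k$ is non-decreasing and is within $O(\eps)$ of $D(t)-\mathbf Z_k$. Define $\Theta_k$ on $(t_-,t_+)$ by truncating this function to the segment with endpoints $\Theta_k(t_-)$ and $\Theta_k(t_+)$. The truncation changes it by $O(\eps)$, and the variation of $\Theta_k$ is at most tripled. This proves \eqref{e-dec}.

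Join the functions $\Theta_k$ into a single function $\Theta$, using half-open ranges. Its total variation is at most $C\eps^{-1}\sum_k\mathbf e_k$, so $N_\eps(\Theta)\le C\eps^{-2}\sum_k\mathbf e_k$. Let $C_3$ be large. By \eqref{e-dec}, a jump of $D$ larger than $C_3\eps$ gives either a jump of $\Theta$ larger than $\eps$, or a jump larger than $C_2\eps$ of one of the $O(h)$ sequences $Z_r(I_{k-r}(z))$ and $Z_r^\circ(I_{k-r}(z))$. Hence one of the following holds:
\begin{itemize}
\item[(1)] $\sum_k\mathbf e_k\ge c\eps^2N$;
\item[(2)] one of these sequences makes at least $cN/h$ jumps larger than $C_2\eps$.
\end{itemize}

Now fix $x$. By \eqref{e-E}, the function $\sum_r(\cE_r^\circ+\cE_r)$ is $Ch^5$-Carleson on both systems. The interval $[0,2^{k_1})$ belongs to $\cD^0$ and is covered by two intervals of $\cD^1$ of the same length. So by Lemma~\ref{lem-dy}(i), the proportion of $z$ satisfying (1) is at most $C\exp(-c\eps^2N/h^5)$. By Lemma~\ref{lem-Z}, the proportion of the remaining $z$ that satisfy (2) is at most $Ch^2\exp(-c\eps^2N/h^3)$. Since $\eps^2N\ge h^5$, this is also at most $C\exp(-c\eps^2N/h^5)$. Integrating over $x$ proves \eqref{e-goal}, and letting $k_1\to\infty$ proves the theorem.
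\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
(i) Here $|\pi x|\le K/(1-e^{-1/K})$ for all $x$. So $\Omega_K(c\eps^3,e^{c\eps N})=\Sigma$ once $\eps^2N$ exceeds a constant, and Theorem~\ref{thm-avg} applies. For smaller $\eps^2N$ the estimate is trivial.

(ii) Let $\|f\|=\inf\{a>0:\int e^{|f|/a}\,dm\le2\}$ be the exponential Orlicz norm. By (i), $\|N_{2^{-i}}(D_x)\|\le C4^ii^5$ for $i\ge1$. Sorting the increments by size gives
$$
V_q(D_x)^q\le\sum_{i\ge1}(2d\cdot2^{-i})^qN_{2^{-i}}(D_x).
$$
For $q>2$ this series converges in norm, with a bound depending only on $q$ and $K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-avg}]
In this proof constants may depend on $\mathcal S$ and $m$.

(i) Put $f=\log(2+|X_0|)$. The function $f-f\circ\sigma$ is bounded above. So its Birkhoff averages for $\sigma$ and for $\sigma^{-1}$ converge almost everywhere in $[-\infty,\infty)$. These averages telescope and tend to $0$ in measure. Hence $\log^+|X_j|=o(|j|)$ almost everywhere as $j\to\pm\infty$.

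Thus for almost every $x$ and all large integers $K$, we have $x\in\bigcup_T\Omega_K(\delta,T)$ for every $\delta>0$. Letting $N\to\infty$ in Theorem~\ref{thm-avg} shows that $N_\eps(D_x)<\infty$ almost everywhere. So $D_x(t)$ converges to a limit $D_x(\infty)$, which is the local dimension of $\mu$ at $\pi x$.

For almost every $x$, the Besicovitch differentiation theorem gives $c(x)>0$ such that, for small $r$,
$$
\mu(B(\pi x,Kr))\ge m\{x':\ x'_0=x_0,\ \pi\sigma x'\in B(\pi\sigma x,r)\}\ge c(x)\,\mu(B(\pi\sigma x,r)).
$$
Hence $D_x(\infty)\le D_{\sigma x}(\infty)$ almost everywhere. So the limit is invariant, and it is constant if $m$ is ergodic.

(ii) The functions $n^{-1}\log\|M_{[0,n)}\|$ are uniformly bounded above and converge almost everywhere to some $\lambda\in[-\infty,0)$. Therefore $\int\|M_{[0,n)}\|^{A/n}\,dm\to e^{A\lambda}$ for each $A>0$. Taking $A$ and then $n_0$ large, we obtain $\kappa=A/n_0\in(0,1)$ with
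$$
C_m\int\|M_{[0,n_0)}\|^\kappa\,dm<1.
$$
By sub-multiplicativity, $\int\|M_{[0,n)}\|^\kappa\,dm$ decays exponentially in $n$. It follows that $\int|X_0|^\kappa\,dm<\infty$. For large $K$, Markov's inequality then gives
$$
m\big(\Sigma\setminus\Omega_K(\delta,T)\big)\le C\sum_{n\ge T}\big(e^{-cn}+ne^{-\kappa\delta n}\big).
$$
Take $\delta=c\eps^3$ and $T=e^{c\eps N}$. We may assume that $\eps^2N\ge1$. Then $\delta\ge cN^{-3/2}$ and $T\ge e^{c\sqrt N}$, so the right side is at most $Ce^{-N}$. Now \eqref{e-main} follows from Theorem~\ref{thm-avg}, and the variational bound follows as before.
\end{proof}

\section{Sharpness}\label{S-7}
We construct ergodic measures for which $D_x$ follows a simple random walk along a sequence of scales.

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
Fix $N\ge1$ and an even integer $L\ge4$. Let $B$ be a large even square, and let $n_0$ be a large multiple of $L$. For $v\in\{0,1/L,\ldots,1\}$ define words over $\{0,1\}$ by $w_0(v)=1^{vn_0}0^{(1-v)n_0}$ and
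$$
w_{l+1}(v)=\begin{cases}w_l(v-1/L)^{B/2}\,w_l(v+1/L)^{B/2}&\text{if }0<v<1,\\ w_l(v)^B&\text{if }v\in\{0,1\}.\end{cases}
$$
The word $w_l(v)$ has length $B^ln_0$, and its proportion of ones is $v$. Repeat $w_N(1/2)$ periodically and choose the phase uniformly. Then replace each $1$ independently by $1$ or $2$, with equal probabilities. The resulting measure $m$ is ergodic, being a factor of the product of a cyclic rotation and a Bernoulli shift.

For $0\le l\le N$, the origin lies in a copy of some $w_l(v_l)$ in this hierarchy. The sequence $v_N,v_{N-1},\ldots,v_0$ is a simple random walk with steps $\pm1/L$, started at $1/2$ and absorbed at $0$ and $1$.

Let $e(n)$ be the number of non-zero digits in $x_{[0,n)}$. Distinct cylinder intervals of generation $n$ are at least $2\cdot7^{-n}$ apart. Hence $\mu(B(\pi x,7^{-n}))=m([x_{[0,n)}])$, and so
$$
\frac{2^{-e(n)}}{B^Nn_0}\le\mu\big(B(\pi x,7^{-n})\big)\le2^{-e(n)}.
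$$
Put $r_l=B^{l+1/2}n_0$. With probability $1-O(NB^{-1/2})$, for every $l$ the copy of $w_l(v_l)$ at the origin is followed by $\sqrt B$ further copies. In that case $e(r_l)/r_l=v_l+O(B^{-1/2})$ for all $l$. Thus, by taking first $B$ and then $n_0$ large, we can make
\begin{equation}\label{e-walk}
\max_{0\le l\le N}\big|D_x(r_l\log7)-\theta v_l\big|,\qquad\text{where }\theta=\frac{\log2}{\log7}>\frac13,
\end{equation}
arbitrarily small, with probability arbitrarily close to $1$.

(i) Let $L$ be the largest even integer not exceeding $1/(3\eps)$. Then $L\ge\max\{4,1/(6\eps)\}$ and $\theta/L>\eps$. In the next display only, $\pi$ denotes the number. Each step of the walk multiplies the mean of $\sin(\pi v)$ by $\cos(\pi/L)$. So the walk survives $N$ steps with probability at least
$$
\cos^N(\pi/L)\ge e^{-\pi^2N/L^2}\ge e^{-400\eps^2N}.
$$
If the walk survives and \eqref{e-walk} is small enough, then $N_\eps(D_x)\ge N$. This proves (i).

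(ii) Take $N=L^2$ and let $L\to\infty$. By Donsker's theorem, the linearly interpolated walk, with time rescaled to $[0,1]$, converges in law to Brownian motion started at $1/2$ and stopped on leaving $(0,1)$. The latter has infinite $2$-variation almost surely, by a theorem of L\'evy (see \cite{Ta}). Since $V_2$ is lower semi-continuous under uniform convergence, the $2$-variation of the walk tends to infinity in probability. Fix $L$ large, and then make \eqref{e-walk} small. This proves (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} B.~B\'ar\'any and A.~K\"aenm\"aki. Ledrappier--Young formula and exact dimensionality of self-affine measures. {\em Adv. Math.}, 318:88--129, 2017.

\bibitem{BF} J.~Barral and D.-J. Feng. On multifractal formalism for self-similar measures with overlaps. arXiv:2002.02319, 2020.

\bibitem{Bi} E.~Bishop. An upcrossing inequality with applications. {\em Michigan Math. J.}, 13:1--13, 1966.

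\bibitem{Bo} J.~Bourgain. Pointwise ergodic theorems for arithmetic sets. {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 69:5--45, 1989.

\bibitem{BL} A.~Brown and H.~Lee. Exact dimensionality of hyperbolic stationary measures. arXiv:2611.41830, 2026.

\bibitem{BRH} A.~Brown and F.~Rodriguez Hertz. Entropy formula for Furstenberg entropy: invariance principle and exact dimensionality of contracting stationary measures. arXiv:2611.41798, 2026.

\bibitem{Feng} D.-J. Feng. Dimension of invariant measures for affine iterated function systems. {\em Duke Math. J.}, 172(4):701--774, 2023. arXiv:1901.01691.

\bibitem{FH} D.-J. Feng and H.~Hu. Dimension theory of iterated function systems. {\em Comm. Pure Appl. Math.}, 62(11):1435--1500, 2009.

\bibitem{GS} M.~Goldstein and W.~Schlag. H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions. {\em Ann. of Math. (2)}, 154(1):155--203, 2001.

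\bibitem{Ho} M.~Hochman. Upcrossing inequalities for stationary sequences and applications. {\em Ann. Probab.}, 37(6):2135--2149, 2009.

\bibitem{JKRW} R.~L. Jones, R.~Kaufman, J.~M. Rosenblatt, and M.~Wierdl. Oscillation in ergodic theory. {\em Ergodic Theory Dynam. Systems}, 18(4):889--935, 1998.

\bibitem{KW} S.~Kalikow and B.~Weiss. Fluctuations of ergodic averages. {\em Illinois J. Math.}, 43(3):480--488, 1999.

\bibitem{LL} F.~Ledrappier and P.~Lessa. Exact dimension of Furstenberg measures. arXiv:2105.11712, 2021.

\bibitem{LY} F.~Ledrappier and L.-S. Young. The metric entropy of diffeomorphisms. I, II. {\em Ann. of Math. (2)}, 122(3):509--574, 1985.

\bibitem{Le} D.~L\'epingle. La variation d'ordre $p$ des semi-martingales. {\em Z. Wahrsch. Verw. Gebiete}, 36:295--316, 1976.

\bibitem{Mu} S.~Mukherjee. Exact dimensionality of stationary measures for random diffeomorphisms with all Lyapunov exponents equal and negative. arXiv:2609.10538, 2026.

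\bibitem{Ra} A.~Rapaport. Exact dimensionality and Ledrappier--Young formula for the Furstenberg measure. arXiv:2007.06326, 2020.

\bibitem{SS} P.~Shmerkin and B.~Solomyak. Absolute continuity of self-similar measures, their projections and convolutions. {\em Trans. Amer. Math. Soc.}, 368(7):5125--5151, 2016.

\bibitem{Ta} S.~J. Taylor. Exact asymptotic estimates of Brownian path variation. {\em Duke Math. J.}, 39:219--241, 1972.

\end{thebibliography}
\end{document}
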